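# Hubbard pair and Hubbard chain with elastic interactions. Exact equation of state and the sign of magnetostriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Hubbard model with distance-dependent hopping, elastic energy and thermal vibrations is studied analytically, for two atoms and for the infinite chain. For the pair, the magnetostriction in zero electric field is proved to be positive at every temperature and Coulomb energy, and a threshold for its negative values is found. For the chain, the ground-state equation of state is derived from the Bethe ansatz. An exact formula shows that the magnetostriction is positive for every repulsion and every field below saturation, and that saturation is reached by a jump. At finite temperature the signs of magnetostriction and zero-field thermal expansion are established for the spin part of the grand potential. The remainder is bounded by $3T\ln(1+e^{-\Delta/T})$, where $2\Delta$ is the Mott gap.

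## 1. Introduction

The Hubbard model [1] is the basic model of correlated electrons. When its hopping integral depends on the interatomic distance, it also describes how a magnetic field changes the size of a system. Balcerzak and Szałowski [2] derived the equation of state (EOS) of a Hubbard pair with Morse elastic energy and quasi-harmonic vibrations. They solved it numerically for one set of elastic parameters and found a mostly positive magnetostriction, with negative regions in strong magnetic and electric fields.

Exact studies of extended deformable systems have concerned spin models. Positive magnetostriction and first-order saturation were found for XX chains [3]. Compressibility was calculated for XX, Ising and Heisenberg–Ising chains [4,5]. Recent papers treat a magnetoelastic Heisenberg dimer [6] and sound propagation in antiferromagnetic chains [7]. The rigid Hubbard chain is solved by the Bethe ansatz [8–12], and its thermodynamics has been evaluated numerically in detail [13,14]. To our knowledge, neither the EOS of the deformable Hubbard chain in a field nor a proof of the sign of its magnetostriction has been given. For the Heisenberg chain at $T=0$ this sign follows from scaling. That argument fails once $U$ or $T$ supplies a further energy scale.

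The aim of this paper is to replace the numerical evidence for the pair by proofs, and to carry the construction of Ref. [2] to the infinite chain. For the chain we take the Lieb–Wu and Takahashi equations as published input.

Section 2 presents the model. Section 3 states and derives the results, and Section 4 summarizes them.

## 2. Theoretical model

We put $k_{\rm B}=1$, $\beta=1/T$ and $H\ge0$. As in Ref. [2], all bonds have the same relative deformation $\varepsilon$, and

$$t=t_0(1+\varepsilon)^{-n},\qquad n>0 .$$

### 2.1. Grand potential of the pair

The pair of Ref. [2] has the intersite repulsion $W=W_0/(1+\varepsilon)$ and the electric potential $V=V_0(1+\varepsilon)$. At half filling $\mu=U/2+W$. Up to an $H$-independent constant, the grand canonical Hamiltonian is

$$\mathcal H=-t\sum_\sigma(c^+_{a\sigma}c_{b\sigma}+{\rm h.c.})+U\sum_{i=a,b}(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)+W(n_a-1)(n_b-1)-V(n_a-n_b)-HS^z .$$

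We measure energies from the zero-field triplet. The empty and the full pair lie at $U+W$, and the one- and three-electron doublets at $U/2\pm\sqrt{t^2+V^2}$. With $C=\cosh(\beta H/2)$, the partition function is

$$\mathcal Z=A_0+A_1C+4C^2,\tag{1}$$

$$A_0=2e^{-\beta(U+W)}+Z_S-1,\qquad A_1=8e^{-\beta U/2}\cosh\beta\sqrt{t^2+V^2}.$$

Here $Z_S$ is the Boltzmann sum of the three two-electron singlets. For $V=0$,

$$Z_S=p^2+2p\cosh\beta\Lambda,\qquad p=e^{\beta\delta},\quad \delta=\tfrac12(W-U),\quad \Lambda=\sqrt{\delta^2+4t^2}.$$

### 2.2. Grand potential of the chain

For the chain we take $U>0$ and $V=W=0$:

$$\mathcal H=-t\sum_{i,\sigma}(c^+_{i\sigma}c_{i+1,\sigma}+{\rm h.c.})+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)-H\sum_iS^z_i .$$

Let $f(t,H,T)$ be the grand potential and $m$ the magnetization, both per atom. With $u=U/4$ and $*$ denoting convolution, define

$$a_j(x)=\frac{ju}{\pi(x^2+j^2u^2)},\qquad s(x)=\frac1{4u\cosh(\pi x/2u)},\qquad R=s*a_1 .$$

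Then $\int a_j=1$ and $\int s=\int R=\frac12$. Fourier transformation gives $s+a_2*s=a_1$ and $R+a_2*R=a_2$.

Let $w(x)=\sqrt{t^2-x^2}$ for $|x|<t$, and $w=0$ otherwise. Put

$$q=a_1*w={\rm Re}\sqrt{t^2-(x-iu)^2}-u,\qquad g=\frac{q_t}{\pi t}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,a_1(x-t\sin k),$$

where the subscripts $t,x$ denote derivatives. Direct differentiation gives $q_{tt}-q_t/t=q_{xx}$, that is,

$$g_t=\frac{q_{xx}}{\pi t}.\tag{2}$$

**Ground state.** For a bounded function $F$, define the dressed function $\widehat F$ on the real line by

$$\widehat F(x)+\int_{-B}^Ba_2(x-x')\widehat F(x')\,dx'=F(x).\tag{3}$$

For finite $B$ the integral operator has norm below 1, so $\widehat F$ is unique. At half filling the Lieb–Wu equations [8–10] give the down-spin density $\nu$ and the energy $e$, without the Zeeman term, as

$$\nu=\tfrac12-m=\int_{-B}^B\widehat g\,dx,\qquad e=-\frac U4-4\int_{-B}^Bq\,\widehat g\,dx .\tag{4}$$

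As $B$ grows from $0$ to $\infty$, the field falls from $H_s=\sqrt{U^2+16t^2}-U$ to zero [10].

**Finite temperature.** We call a sequence of bounded continuous functions $y_j(x)$, $j\ge1$, a *tower* with source $L_0$ and slope $b$ if

$$y_j=s*(L_{j-1}+L_{j+1}),\qquad L_j=\ln(1+e^{y_j})\quad(j\ge1),\tag{5}$$

and $y_j/j\to b$ uniformly in $x$.

Takahashi's equations [11; 12, Ch. 5] contain two towers. The tower $y_j$ has source $-4\beta w+\Psi$ and slope $\beta H$. The tower $y'_j$ has source $\Psi$ and slope $0$. The function $\Psi$ vanishes for $|x|>t$, and

$$\Psi(t\sin k)=\ln\frac{1+\zeta(\pi-k)}{1+\zeta(k)}\qquad(|k|\le\pi/2),$$

$$\ln\zeta(k)=\beta\kappa(k)+[s*(L_1'-L_1)](t\sin k),\tag{6}$$

$$\kappa(k)=-2t\cos k-\tfrac U2-4(R*w)(t\sin k).$$

The grand potential is

$$f=e_0-T\int_{-\pi}^{\pi}\rho_0\ln(1+\zeta)\,dk-T\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,(s*L_1)(t\sin k).\tag{7}$$

Here $e_0(t)$ is the zero-field ground-state energy. The function $\rho_0$ is the corresponding momentum density, which has integral 1 and is positive [9, Lemma 3]. The number $\Delta=-\max_k\kappa(k)$ is half of the Mott gap and is positive for all $U>0$ [8,12]. Clearly $\Delta\ge U/2-2t$.

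### 2.3. Elastic and vibrational energy

The lattice contribution of Ref. [2] is

$$\Phi(\varepsilon,T)=V_M(\varepsilon)+T\ln\left[2\sinh\frac{\hbar\omega_0}{2T(1+\varepsilon)^\Gamma}\right],\qquad\Gamma\ge0,$$

where $V_M$ is the Morse potential. We restrict $\varepsilon$ to a compact interval $I\subset(-1,\infty)$ containing the bound state.

Only three properties of $\Phi$ will be used: it is smooth, it does not depend on $H$, and $\partial_\varepsilon\Phi$ does not increase with $T$. Hence $V_M$ may be replaced by any smooth potential, including the work of an external force.

### 2.4. The equation of state

The equilibrium deformation minimizes the total grand potential $\Omega$ on $I$. For the chain $\Omega=f+\Phi$, and an interior minimum satisfies

$$\partial_\varepsilon\Phi=\frac{nt}{1+\varepsilon}\,\partial_tf .\tag{8}$$

For either system, on a stable branch ($\Omega_{\varepsilon\varepsilon}>0$), the magnetostriction coefficient is

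$$\lambda=\frac1{1+\varepsilon}\frac{\partial\varepsilon}{\partial H}=\frac{\partial_\varepsilon m}{(1+\varepsilon)\,\Omega_{\varepsilon\varepsilon}} .\tag{9}$$

The thermal expansion coefficient is $\alpha=(1+\varepsilon)^{-1}\partial\varepsilon/\partial T$.

Jumps between branches are covered by a standard comparison argument [15]. Let $P$ and $P'$ be two values of $(T,H)$. Suppose that for all $\varepsilon_2<\varepsilon_1$ the difference $X=\Omega(\varepsilon_2)-\Omega(\varepsilon_1)$ obeys $X(P)\le X(P')+2\eta$. If $\varepsilon_1$ is a minimizer at $P$ and $\varepsilon_2<\varepsilon_1$ is a minimizer at $P'$, then

$$0\le X(P)\le X(P')+2\eta\le2\eta .\tag{10}$$

For $\eta=0$ both values are minimizers at both points. Therefore neither the largest nor the smallest equilibrium deformation can decrease from $P$ to $P'$. In particular, if $m$ increases with $\varepsilon$, the length never decreases with $H$.

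## 3. Results and discussion

### 3.1. The pair

**Result 1.** *For $T>0$ and $H>0$, the magnetostriction of the pair on a stable branch has the sign of*

$$\Pi(C)=A_1'(A_0-4C^2)-A_0'(A_1+8C),\qquad {}'=\partial_\varepsilon .$$

*(a) If $V=0$ and $n\le6$, it is positive for all $U,W\ge0$.*

*(b) At given $\varepsilon$ and $T$ and sufficiently large $H$, $\Pi$ is negative if $V^2>nt^2$ and positive if $V^2<nt^2$.*

The value used in Ref. [2] is $n=6$. The lines of zero magnetostriction in the contour charts of that paper are given by $\Pi=0$, an equation quadratic in $C$.

*Proof.* By Eq. (1), the magnetization is $\sinh(\beta H/2)(A_1+8C)/2\mathcal Z$. Its $\varepsilon$-derivative is a positive multiple of $\Pi$. For large $C$ the term $-4A_1'C^2$ dominates, and $A_1'$ has the sign of $V^2-nt^2$. This proves (b).

For (a), set $\beta=1$. We have

$$t\,\partial_tA_0=8pt^2\frac{\sinh\Lambda}{\Lambda},\qquad \partial_WA_0=p^2-2e^{-U-W}+p\left(\cosh\Lambda+\delta\frac{\sinh\Lambda}\Lambda\right).$$

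Convexity of the exponential on $[-\Lambda,\Lambda]$ shows that the bracket is at least $p$. Hence $\partial_WA_0\ge0$.

It follows that $A_0'<0$ and $A_1'<0$, so $\Pi$ is strictly increasing for $C\ge1$. It remains to show $\Pi(1)\ge0$. Since $A_0-4\le Y:=p^2+2p\cosh\Lambda-3$, it suffices to prove

$$\left(t\,\partial_tA_0+\frac Wn\partial_WA_0\right)\left(\cosh t+e^{U/2}\right)\ge Y\,t\sinh t.\tag{11}$$

*Case $\delta\ge0$.* We have $p^2-1\le2p\sinh\Lambda$ and $p\cosh\Lambda-1\le p\sinh\Lambda$, so $0\le Y\le4p\sinh\Lambda$. Also $\partial_WA_0\ge p^2+p\cosh\Lambda-2\ge Y/2$ and $W\ge2\delta$. The first bracket in (11) is therefore at least $Y(2t^2/\Lambda+\delta/6)$.

This is at least $Yt$ provided that $2/\sqrt{x^2+4}\ge1-x/6$, where $x=\delta/t$. The inequality is trivial for $x\ge6$. For $x<6$ it follows, after squaring, from $x(6-x)^2+4x\le48$. The two terms on the left are at most $32$ and $16$ on $[0,4]$, and at most $16$ and $24$ on $[4,6]$.

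*Case $\delta<0$, $\Lambda\le4t$.* Here $Y\le2(p\cosh\Lambda-1)\le2p\sinh\Lambda$, so $t\,\partial_tA_0\ge Yt$.

*Case $\delta<0$, $\Lambda>4t$.* From $\Lambda\le|\delta|+2t$ we get $p\cosh\Lambda\le\cosh2t$, so $Y\le4\sinh^2t$. Since $pe^{U/2}\ge1$, the left side of (11) is at least $2t\sinh4t\ge8t\sinh^3t$. ∎

The positive sign is not a property of every cluster. Consider a central atom with three neighbours in the strong-coupling limit, with $J=4t^2/U$. The ground state is a triplet, and the first excited level consists of two singlets at energy $J/2$. At low temperature

$$\langle S(S+1)\rangle=2-\tfrac43e^{-\beta J/2}+\dots$$

increases with $J$. The weak-field magnetostriction of this cluster is therefore negative even without an electric field. The chain requires its own argument.

### 3.2. The ground state of the chain

Let $G(y)$ be the value at $x=B$ of the dressed function of $a_1(x-y)$. It will be shown to be positive. Put $\xi=\int_{-\infty}^{\infty}G\,dy$, and let $\langle\cdot\rangle$ be the normalized average over $-t<y<t$ with weight $G(y)/w(y)$.

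**Result 2.** *Let $T=0$, $U>0$ and $0<H<H_s$. The EOS of the chain is*

$$\partial_\varepsilon\Phi=-\frac{4n}{\pi(1+\varepsilon)}\int_{-B}^B\left(q_t\,\widehat{q_t}-q_x\,\widehat{q_x}\right)dx,\qquad H=\frac{4\widehat q(B)}{\xi}.\tag{12}$$

*On a stable branch the magnetostriction is*

$$\boxed{\ \lambda=\frac{n\,\gamma\,H\chi}{(1+\varepsilon)^2\,\Omega_{\varepsilon\varepsilon}}>0,\qquad \gamma=\left(\frac{\partial\ln H}{\partial\ln t}\right)_{m,U}=\frac{t^2-\langle y\rangle^2}{t^2-\langle y^2\rangle}>1,\ }\tag{13}$$

*where $\chi=\xi^2/(2\pi\langle y\rangle)>0$ is the susceptibility at fixed length. The equilibrium length never decreases with $H$, including at jumps.*

*Proof.* **Step 1: positivity.** We use the rearrangement of Ref. [9]. For $F=a_1(\cdot-y)$, extend the integral in Eq. (3) to the whole line and invert $1+a_2*$. This gives

$$\widehat F(x)=s(x-y)+\int_{|x'|>B}R(x-x')\widehat F(x')\,dx' .$$

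Since $R>0$ and $\int R=\frac12$, iteration converges and yields $G>0$.

Now take the odd source $a_1(x-y)-a_1(x+y)$ with $y>0$. On $x>0$ the same equation has the free term $s(x-y)-s(x+y)$ and the kernel $R(x-x')-R(x+x')$ on $x'>B$. Both are positive, because $s$ and $R$ are even and decreasing on the positive axis. Hence $G(y)>G(-y)$ for $y>0$, and $\langle y\rangle>0$.

**Step 2: boundary values.** By linearity, the dressed function of $a_1*\phi$ has the value $\int G\phi$ at $x=B$. Let $M=\int_{-t}^tG/w\,dy$. Using $w_t=t/w$ and $w_y=-y/w$, we find

$$\widehat1(B)=\xi,\qquad \widehat q(B)=M(t^2-\langle y^2\rangle),\qquad \widehat g(B)=\frac M\pi,$$

$$\widehat{q_t}(B)=Mt,\qquad \widehat{q_x}(B)=-M\langle y\rangle .\tag{14}$$

**Step 3: derivative identities.** In the remaining steps all $x$-integrals run over $(-B,B)$. Dressing is symmetric: $\int F_1\widehat F_2=\int\widehat F_1F_2$.

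Let $r$ be the dressed function of $a_2(x-B)+a_2(x+B)$. For even $F$, symmetry and Eq. (3) give

$$\int Fr\,dx=2[F(B)-\widehat F(B)],\qquad \partial_B\widehat F=-\widehat F(B)\,r .$$

Consequently, for even $F_1$ and $F_2$,

$$\partial_B\int F_1\widehat F_2\,dx=2\widehat F_1(B)\widehat F_2(B).\tag{15}$$

Next differentiate Eq. (3) in $x$ and integrate by parts. This gives $(\widehat F)_x=\widehat{F_x}$ if $\widehat F(\pm B)=0$, and $(\widehat F)_x=\widehat{F_x}+\widehat F(B)\,r$ if $F$ is odd. Apply the second relation to $F=q_x$ and integrate, using $\int r=2(1-\xi)$:

$$\int\widehat{q_{xx}}\,dx=2\xi\,\widehat{q_x}(B).\tag{16}$$

**Step 4: the response.** Regard $\nu$ and $H$ as functions of $(t,B)$. Equations (2), (4) and (14)–(16) give

$$\nu_B=\frac{2M\xi}\pi,\qquad\nu_t=-\frac{2M\xi\langle y\rangle}{\pi t},\qquad H=-\frac{e_B}{\nu_B}=\frac{4M(t^2-\langle y^2\rangle)}\xi .$$

The last relation says that the dressed function $\varphi$ of $H-4q$ vanishes at $\pm B$. By Step 3, $\varphi_x=-4\widehat{q_x}$, and the explicit $B$-derivative of $\varphi$ is zero. Differentiating the condition $\varphi(B)=0$ therefore gives

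$$H_B=\frac{4\widehat{q_x}(B)}\xi=-\frac{4M\langle y\rangle}\xi,\qquad H_t=\frac{4Mt}\xi .\tag{17}$$

Thus $\chi=-\nu_B/H_B=\xi^2/(2\pi\langle y\rangle)>0$, and $e$ is strictly convex in $m$.

At fixed $m$ we have $dB/dt=-\nu_t/\nu_B=\langle y\rangle/t$. Hence

$$\left(\frac{\partial H}{\partial t}\right)_m=\frac{4M}{t\,\xi}\left(t^2-\langle y\rangle^2\right).$$

This is the stated formula for $\gamma$. The variance of $y$ is positive, so $\gamma>1$.

It follows that $(\partial m/\partial t)_H=-\gamma H\chi/t<0$, and Eq. (9) gives Eq. (13). For $H\ge H_s$ the magnetization is constant. So $m$ is nondecreasing in $\varepsilon$ at every field, and Eq. (10) applies with $\eta=0$.

**Step 5: the EOS.** We have $f=-U/4-H/2+\int g\varphi\,dx$, which is stationary in $B$ at fixed $H$. Therefore

$$\partial_tf=-4\int q_t\,\widehat g\,dx+\int g_t\,\varphi\,dx .$$

Insert Eq. (2) and integrate the second term by parts, using $\varphi(\pm B)=0$ and $\varphi_x=-4\widehat{q_x}$. Equation (8) then becomes Eq. (12). ∎

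Two limits check these formulae. At $B=\infty$, Fourier transformation gives

$$\partial_tf=-4t\int_0^\infty\frac{J_0^2(\omega t)-J_1^2(\omega t)}{1+e^{\omega U/2}}\,d\omega ,$$

which is the derivative of the Lieb–Wu energy. At $B=0$ we have $G=a_1$ and

$$\gamma=1+\frac{U}{\sqrt{U^2+16t^2}}=\frac{\partial\ln H_s}{\partial\ln t}.$$

Letting $U\to0$ in this expression shows that the bound $\gamma>1$ cannot be improved. The formula for $\chi$ is the known relation $\chi=\xi^2/\pi v$ [12], with spin velocity $v=2\langle y\rangle$.

The bound on $\gamma$ contains more than the sign of $\lambda$. At fixed $m$, the field is homogeneous of degree one in $(t,U)$. The Hellmann–Feynman theorem then gives, at fixed length,

$$\frac{\partial\langle n_\uparrow n_\downarrow\rangle}{\partial m}=\left(\frac{\partial H}{\partial U}\right)_{m,t}=-(\gamma-1)\frac HU<0 .$$

Thus the double occupancy decreases strictly with magnetization for every $U>0$.

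### 3.3. Saturation of the chain

The rigid chain saturates continuously. Elasticity changes this, by the mechanism known for XX chains [3].

**Result 3.** *Suppose that $\Phi(\varepsilon,0)$ has a unique minimizer $\varepsilon_s$, interior to $I$, with $K=\partial_\varepsilon^2\Phi(\varepsilon_s,0)>0$. Then, for every $U>0$, both $m$ and $\varepsilon$ jump to their saturation values at a field $H_c>H_s$. If $\Phi$ is scaled so that $K\to\infty$, then to leading order*

$$\Delta m=\frac{c_1^2}{4Kc_2},\qquad\Delta\varepsilon=\frac{c_1^3}{4K^2c_2},\qquad H_c-H_s=\frac{c_1^4}{16K^2c_2},\tag{18}$$

*where*

$$c_1=\frac{16nt^2}{(1+\varepsilon)\sqrt{U^2+16t^2}},\qquad c_2=\frac{2\pi^2t^2}{3\sqrt{U^2+16t^2}} .$$

*The quantities $H_s$, $c_1$ and $c_2$ are evaluated at $\varepsilon_s$.*

*Proof.* For small $B$, Eqs. (4) and (17) give

$$\nu=2g(0)B+O(B^2),\qquad H=H_s+2q_{xx}(0)B^2+O(B^3).$$

Here $g(0)=\pi^{-1}(t^2+u^2)^{-1/2}$ and $q_{xx}(0)=-t^2(t^2+u^2)^{-3/2}$. The energy is smooth in $(t,\nu)$ near $\nu=0$, and

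$$e=-U/4-H_s\nu+c_2\nu^3+O(\nu^4),\qquad dH_s/d\varepsilon=-c_1 .$$

Define $\mathcal E(\nu)=\min_\varepsilon(\Phi+e)$ and $Q(\nu)=[\mathcal E(0)-\mathcal E(\nu)]/\nu$. For small $\nu$ the minimum lies at $\varepsilon_s-c_1\nu/K+O(\nu^2)$. Hence

$$Q(\nu)=H_s+\frac{c_1^2}{2K}\,\nu+O(\nu^2).$$

The equilibrium state minimizes $\mathcal E(\nu)+H\nu$, so saturation occurs at $H_c=\max Q$. Since $Q$ has a positive slope at zero, $H_c>H_s$ and the maximizers of $Q$ are bounded away from zero. As $H\uparrow H_c$, the equilibrium values of $\nu$ accumulate at these maximizers. Thus $m$ jumps.

By Result 2, $\partial_te=-\int_0^\nu(\partial H/\partial t)_m\,d\nu'<0$ for $\nu>0$. Equation (8) then excludes $\varepsilon=\varepsilon_s$, so the length jumps as well.

For a rigid lattice, $Q$ is strictly decreasing by convexity. The maximizers therefore tend to zero as $K\to\infty$. Near zero,

$$Q=H_s+\left(\frac{c_1^2\nu}{2K}-c_2\nu^2\right)\bigl(1+O(\nu)\bigr),$$

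where the factor $1+O(\nu)$ applies to each term separately. Maximization gives Eq. (18). ∎

### 3.4. The chain at finite temperature

Let $y_j^{\rm s}$ be the tower with source $-4\beta w$ and slope $\beta H$. Define the spin part of the grand potential by

$$f_{\rm s}=e_0-T\int_{-\pi}^\pi\frac{dk}{2\pi}\,(s*L_1^{\rm s})(t\sin k).\tag{19}$$

This amounts to putting $\zeta=0$ in Takahashi's equations. Freezing the charge excitations is a familiar approximation below the Mott gap (see, e.g., Ref. [16]). The next result bounds its error at all temperatures.

**Result 4.** *Let $U>0$, $T>0$ and $H\ge0$.*

*(a) The tower $y_j^{\rm s}$ exists and is unique. For $t_1<t_2$, the difference $f_{\rm s}(t_2)-f_{\rm s}(t_1)$ is nondecreasing in $H$ at fixed $T$, and nondecreasing in $T$ at fixed $H/T$.*

*(b) Every solution of Takahashi's equations satisfies*

$$0\le f_{\rm s}-f\le\eta:=3T\ln\left(1+e^{-\Delta/T}\right).\tag{20}$$

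*Proof.* **Step 1: comparison of towers.** Suppose that two towers have the same slope and that $L_0\le\tilde L_0+d_0$, with a constant $d_0\ge0$. Let $d_j=\sup_x\max(y_j-\tilde y_j,0)$.

The function $\ell(y)=\ln(1+e^y)$ has $0<\ell'<1$, and $\int s=\frac12$. Hence $2d_j\le d_{j-1}+d_{j+1}$. A convex sequence with $d_j/j\to0$ is nonincreasing, so

$$L_j\le\tilde L_j+d_0\qquad\text{for all } j.\tag{21}$$

This also proves uniqueness.

We shall compare with the known constant towers of slope $b$,

$$L_j=2\ln\frac{\sinh[(j+z)b/2]}{\sinh(b/2)},\qquad j\ge0,\quad z>0.\tag{22}$$

For $b=0$ they reduce to $L_j=2\ln(j+z)$.

**Step 2: existence.** We use monotone iteration, as in Ref. [17]. Put $b=\beta H$ and start from the tower (22) with $z=1$, whose source is zero. Iterate Eq. (5), for all $j$ simultaneously, with the fixed source $-4\beta w\le0$.

The iterates decrease. They stay above the constant tower with source $-4\beta t$. They therefore converge to a tower of slope $b$, which is $y_j^{\rm s}$. Each iterate is smooth in $(t,x,\beta,b)$, because $s*w$ is smooth.

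**Step 3: inequalities preserved by the iteration.** Treat $\beta$ and $b$ as independent variables, and let

$$D=\partial_t+a\,\partial_x\quad(|a|\le1),\qquad\Theta=-\beta\,\partial_\beta .$$

The key fact is that

$$Dw=\frac{t-ax}{w}\ge0\qquad(|x|<t).$$

The singularities at $x=\pm t$ are integrable, so $D(s*w)=s*Dw\ge0$.

We claim that every component $y$ of every iterate satisfies

$$Dy\le0,\qquad\partial_by\ge0,\qquad\Theta y\ge0,\qquad D\partial_by\le0,\qquad(1+\Theta)Dy\le0.\tag{23}$$

The initial tower depends only on $b$ and increases with it, so it satisfies (23). The term $-4\beta\,s*w$ also satisfies (23), the last relation holding with equality.

If $y$ satisfies (23), then so does $\ell(y)$. Indeed, $\ell'>0$ and $\ell''>0$, and

$$D\partial_b\,\ell(y)=\ell'\,D\partial_by+\ell''\,Dy\;\partial_by\le0,$$

$$(1+\Theta)D\,\ell(y)=\ell'\,(1+\Theta)Dy+\ell''\,Dy\;\Theta y\le0 .$$

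Sums and convolution with $s$ preserve (23). The claim follows by induction.

In Eq. (19), the total $t$-derivative of the integrand is $D$ with $a=\sin k$. Moreover, $\partial_T(TF)=(1+\Theta)F$ at fixed $b$. Thus every approximant to $f_{\rm s}$ satisfies

$$\partial_H\partial_tf_{\rm s}\ge0,\qquad\left.\partial_T\partial_tf_{\rm s}\right|_{H/T}\ge0 .$$

The integrated forms of these inequalities pass to the limit by dominated convergence. This proves (a).

**Step 4: the charge excitations.** Let $z^2=\max_k(1+\zeta)$. Equation (6) gives $\zeta(\pi-k)\ge\zeta(k)$ for $|k|\le\pi/2$, so

$$0\le\Psi\le2\ln z .$$

Comparing $y'_j$ with the constant tower of slope $0$ and source $2\ln z$ gives $L_1'\le2\ln(1+z)$. Since $L_1\ge0$, Eq. (6) implies

$$z^2-1\le e^{-\beta\Delta}(1+z),\qquad\text{that is,}\qquad z\le1+e^{-\beta\Delta}.$$

Applying (21) in both directions gives $0\le L_1-L_1^{\rm s}\le2\ln z$. By Eqs. (7) and (19),

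$$0\le f_{\rm s}-f\le T(2\ln z+\ln z).$$

This proves (b). ∎

Result 4 has three consequences. In each of them, let $T\le T'$ and $H/T\le H'/T'$.

*Spin part.* For $\Omega=f_{\rm s}+\Phi$, Eq. (10) holds with $\eta=0$. The length at $(T',H')$ is therefore at least the length at $(T,H)$. Wherever the coefficients exist,

$$\lambda\ge0,\qquad T\alpha+H\lambda\ge0.\tag{24}$$

In particular, the zero-field thermal expansion is nonnegative. No condition is placed on $T$ relative to the exchange energy.

*Heisenberg chain.* As $U\to\infty$ at fixed $J=4t^2/U$, the bound (20) tends to zero. In this limit $f+U/4$ tends to the Heisenberg free energy [13]. Thus (24) holds for the deformable antiferromagnetic Heisenberg chain at all temperatures and fields.

*Full Hubbard chain.* Equation (10) holds with $\eta$ equal to the maximum of the bound (20) over $I$ at temperature $T'$. A contraction is therefore possible only between two lengths whose grand potentials at $(T,H)$ differ by at most $2\eta$ per atom. If $\Omega$ at $(T,H)$ exceeds its minimum by at least $K'(\varepsilon-\varepsilon_1)^2/2$ on $I$, any contraction is at most $2\sqrt{\eta/K'}$.

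For example, take $U=20t$ and $T=2J=0.4t$. Then $\Delta\ge8t$, and the bound (20) is below $3\times10^{-9}\,t$.

## 4. Summary and conclusion

For the pair of Ref. [2], the magnetostriction in zero electric field has been proved positive for all Coulomb energies, temperatures and elastic potentials, provided that $n\le6$. Its negative values in strong magnetic fields begin at $|V|=\sqrt n\,t$.

The construction has been extended to the infinite Hubbard chain. The ground-state EOS is Eq. (12), and the magnetostriction is given by Eq. (13). It is positive for every $U>0$, because $\gamma-1$ is proportional to a variance. The same inequality shows that the double occupancy decreases with magnetization. Saturation is discontinuous for any finite stiffness, with the asymptotic jumps (18).

At finite temperature, the signs (24) are exact for the spin part of the Hubbard chain and for the Heisenberg chain. For the full Hubbard chain they hold up to the explicit error (20), which is exponentially small below the Mott gap. An exact sign for the full chain at $T>0$ has not been proved. The chain results assume uniform deformation, so dimerization is excluded, and they do not include an electric field or intersite repulsion.
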